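\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\EE{{\mathcal{E}}}
\def\FF{{\mathcal{F}}}
\def\PP{{\mathbf{P}}}
\def\bE{{\mathbf{E}}}

\begin{document}

\title{On two-dimensional diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study arbitrary diffusions on subsets of the plane or of a compact surface, with no ellipticity, smoothness or functional inequality, and prove that one-dimensional motion is their only source of singularity. A diffusion, symmetric or not, has a reference measure if and only if it does not have uncountably many disjoint finely open curves. For every regular and local Dirichlet form, the transition function is a heat kernel plus the transition function of regular one-dimensional diffusions on disjoint null curves. This is a two-dimensional counterpart of the structure theorem of Li and Ying. It follows that Fukushima's absolute continuity condition holds if and only if bounded sets of the Dirichlet space are precompact for convergence in measure. When the symmetrizing measure is finite, we also bound the heat kernel in terms of a single eigenvalue and obtain convergence in total variation at the exact rate of the spectral gap. The constants in these bounds are the same for all planar diffusions.
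\end{abstract}

\maketitle

\tableofcontents

\section{Background and introduction}\label{SEC1}

Diffusions on the line are understood without any hypothesis on their coefficients. A regular one is determined by a scale function, a speed measure and a killing measure, and it has a transition density \cite{IM74}. Its Dirichlet form was computed in \cite{FHY10,F10}. Li and Ying \cite{LY19} removed irreducibility from the symmetric theory. They proved that every regular and local Dirichlet form on an interval consists of countably many regular diffusions on disjoint intervals, together with a set of traps. On the line, therefore, only traps can prevent a symmetric diffusion from having a heat kernel.

In higher dimensions the existence of densities is an assumption. In probabilistic potential theory it is Meyer's hypothesis (L), the existence of a reference measure \cite[Chapter~V]{BG68}. For Dirichlet forms it is the absolute continuity condition \cite[\S4.2]{FOT11}, which allows one to pass from quasi-every starting point to every starting point. It is usually verified through hypoellipticity, or through a Sobolev, Nash or Harnack inequality. Some assumption is needed already in the plane, because a diffusion may run along a continuum of parallel lines.

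The purpose of this paper is to show that in dimension two this is essentially the only thing that can go wrong. There are three results.

The first is a structure theorem (Theorems~\ref{THM21} and~\ref{THM23}). For any regular and local Dirichlet form on a planar set there is a finely open set $L$, partitioned into null curves, such that off an exceptional set
\[
P_t(x,dy)=p_t(x,y)\,m(dy)+P^L_t(x,dy),\qquad t>0.
\]
Here $P^L_t$ belongs to the process killed on leaving $L$, which is a regular one-dimensional diffusion on each curve. Without symmetry, the corresponding decomposition holds for the resolvent. It gives a necessary and sufficient condition for hypothesis (L) (Corollary~\ref{COR22}).

The second is an analytic criterion (Theorem~\ref{THM31}). A symmetric planar diffusion has a heat kernel if and only if its Dirichlet space satisfies the weakest form of Rellich's theorem: every bounded sequence has an almost everywhere convergent subsequence. So the existence of a heat kernel depends only on the domain of the form, and a compact resolvent is always enough.

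The third is quantitative (Theorem~\ref{THM41}). Let $m$ be a probability measure, let the diffusion be conservative, and let $\lambda_1\le\lambda_2\le\cdots$ be its min-max values. Then
\begin{gather*}
\PP_m\big(p_t(X_0,X_t)>M\big)\le e^{-\lambda_kt}+C(k/M)^{1/6},\\
\int\|P_t(x,\cdot)-m\|_{\rm TV}\,m(dx)\le Ce^{-\lambda_1t+9\sqrt{\lambda_1t}},
\end{gather*}
where $C$ is an absolute constant and singular transitions count as $p_t=\infty$. The first and third results are false in $\mathbb R^3$, and the second is false for general diffusions; see \S\ref{SEC5}. We do not obtain a formula for the form outside $L$ comparable to the one in \cite{LY19}.

We now describe the closest earlier work and the ideas that we borrow. A general Dirichlet form is a direct integral of irreducible ones \cite{DS23}, and a decomposition into irreducible parts is obtained in \cite{K21} with absolute continuity as a hypothesis. The energy image density theorem \cite{EM25} gives absolute continuity without hypotheses, but it concerns images of energy measures and not transition probabilities. Regularity of the transition function is known to imply compactness, see for example \cite{T19}. The new part of Theorem~\ref{THM31} is the converse.

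Our topological tool is Moore's theorem on triods \cite{M28}. Planarity was applied to several independent paths by Benjamini, Curien and Georgakopoulos \cite{BCG12}, in their work on the Liouville property of planar graphs. The passage from the resolvent to the semigroup is Fukushima's argument \cite[Theorem~4.2.4]{FOT11}. The quantitative part relies on the separator theorem for region intersection graphs, stated by Lee \cite{L17} and proved, after a gap had been found, by Davies, Rz\k{a}\.zewski, Spalding-Jamieson and Walczak \cite{DRSW26}. The link between intersections and mixing comes from \cite{PSSS17}, and the use of a maximal function to control total variation comes from \cite{BHP17}. Both papers treat finite chains.

The paper is organized as follows. The structure theorems are proved in \S\ref{SEC2}, the criterion in \S\ref{SEC3}, and the universal estimates in \S\ref{SEC4}. Examples are collected in \S\ref{SEC5}.

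\subsection*{Notations}
Throughout, $\Sigma$ is a compact surface without boundary and $E$ is a Borel subset of $\Sigma$. Taking $\Sigma$ to be the sphere covers all Borel subsets of the plane. A \emph{diffusion} on $E$ is a Borel right process $X=(X_t,\PP_x)$ whose paths are continuous before the lifetime $\zeta$. Killing is allowed. Its transition function is $P_t$, and
\[
R(x,A):=\int_0^\infty e^{-t}P_t(x,A)\,dt.
\]
We write $X[0,t]$ for the range of the path up to time $t$, and $\tau_A:=\inf\{t\ge0:X_t\notin A\}$. The kernels of the process killed at $\tau_A$ are $P^A_t$ and $R^A$. A set $A$ is finely open if $\PP_x(\tau_A>0)=1$ for all $x\in A$. `Null' means $m$-null. For Dirichlet forms we follow \cite{FOT11}.

\section{The structure of two-dimensional diffusions}\label{SEC2}

\subsection{Main results}

For a Borel set $A\subset E$ put
\[
G(A):=\{x\in E:R(x,A)>0\}.
\]
The process $e^{-t}R(X_t,A)$ is a nonnegative right-continuous supermartingale, so it stays at $0$ once it gets there. Hence, almost surely,
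\begin{equation}\label{EQ2G}
X_t\in G(A)\quad\text{if and only if}\quad t<\tau_{G(A)}.
\end{equation}
The set $G(A)$ is finely open, and it cannot be entered from its complement.

Call a $\sigma$-finite measure $m$ on $E$ \emph{admissible} if $m(A)=0$ implies $m(G(A))=0$. Excessive measures, and in particular symmetrizing measures, are admissible. So is $\nu R$ for every finite measure $\nu$, because $\nu R^2=\int_0^\infty te^{-t}\,\nu P_t\,dt\ll\nu R$. For admissible $m$ set
\[
L:=\{x\in E:R(x,\cdot)\not\ll m\}.
\]
By the measurable version of the Lebesgue decomposition, there is a Borel subset of $E\times E$ whose sections $A_x$ are null and carry the singular part of $R(x,\cdot)$. Thus $L=\{x:R(x,A_x)>0\}$ is Borel. It is finely open, since it is the union of the sets $G(A)$ with $A$ null.

A \emph{curve} is the image $\Gamma$ of a continuous injection $\gamma:I\to E$, where $I$ is a circle or an interval. The interval may be of any kind, including a single point. We say that $X$ \emph{moves along} $\Gamma$ until time $\tau$ if $X_t\in\Gamma$ for $t<\tau$ and $\gamma^{-1}(X_t)$ is continuous on $[0,\tau)$.

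\begin{theorem}\label{THM21}
Let $X$ be a diffusion on $E$ and let $m$ be admissible. There is a null Borel set $N$, which cannot be entered from its complement, such that the following hold for every $x\in L\setminus N$.
\begin{itemize}
\item[(1)] There is a null curve $\Gamma_x\subset L\setminus N$ along which $X$ moves until $\tau_L$, $\PP_x$-a.s. Each point of $\Gamma_x$ is visited before $\tau_L$ with positive probability.
\item[(2)] The singular part of $R(x,\cdot)$ with respect to $m$ is $R^L(x,\cdot)$.
\end{itemize}
Moreover, there is a finite admissible measure $m_0$ such that one can take $N=\emptyset$ for every admissible $m\gg m_0$.
\end{theorem}

A \emph{reference measure} is a $\sigma$-finite measure $m$ with $R(x,\cdot)\ll m$ for all $x\in E$.

\begin{corollary}\label{COR22}
A diffusion on $E$ has a reference measure if and only if every family of pairwise disjoint finely open curves is countable.
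\end{corollary}

In particular, there is a reference measure as soon as no starting point confines the process to a fixed curve for a positive time.

Now let $E$ be locally compact, let $m$ be a fully supported Radon measure on $E$, and let $(\EE,\FF)$ be a regular and local Dirichlet form on $L^2(E,m)$. It has an associated $m$-symmetric diffusion $X$ \cite[Theorem~7.2.2]{FOT11}.

\begin{theorem}\label{THM23}
In this setting there is a Borel properly exceptional set $N$ with the following properties.
\begin{itemize}
\item[(1)] The set $L\setminus N$ is a disjoint union of null curves, called \emph{leaves}. Until $\tau_L$ the process moves along the leaf on which it starts. The killed process is a regular one-dimensional diffusion on each leaf, that is, it reaches every point of the leaf from every other with positive probability.
\item[(2)] For all $t>0$ and $x\in E\setminus N$ there is a function $p_t(x,\cdot)\ge0$ such that
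\begin{equation}\label{EQ2P}
P_t(x,dy)=p_t(x,y)\,m(dy)+P_t^L(x,dy).
\end{equation}
\item[(3)] The union $L_\infty$ of the leaves on which $\tau_L=\zeta$ a.s.\ is invariant. Up to a null set, $E\setminus L_\infty$ is a disjoint union of at most countably many invariant sets, on each of which $(\EE,\FF)$ is irreducible.
\end{itemize}
\end{theorem}

\begin{remark}
On a leaf parametrized by an interval, the killed process has a scale function and a speed measure, so its Dirichlet form is one of those described in \cite{LY19}. One-point leaves play the role of the traps in \cite{LY19}. An effective interval in the sense of \cite{LY19} has positive measure, so it is not a leaf; it contributes to the first term of \eqref{EQ2P}.
\end{remark}

\subsection{Proof of Theorem~\ref{THM21}}

A \emph{triod} is a union of three arcs, its legs, which share one endpoint, its centre, and are otherwise disjoint. We need two classical facts. The first is that a locally connected continuum containing no triod is a point, an arc or a Jordan curve \cite[8.40(b)]{N92}. The second is Moore's theorem \cite{M28}, in the following form.

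\begin{lemma}\label{LM25}
One can define countably many \emph{types} of triods in $\Sigma$, so that every triod has at least one type and any two triods of the same type intersect.
\end{lemma}

\begin{proof}
Fix countably many closed discs, each of them round in some chart, whose interiors form a base of $\Sigma$. A type consists of one of these discs $D$ and three disjoint closed arcs of $\partial D$ with rational angular endpoints. A triod has this type if its centre is interior to $D$ and its three legs first meet $\partial D$ in the three arcs, one in each. Taking $D$ small, we see that every triod has a type.

Suppose that two triods of the same type were disjoint. Stop their legs at $\partial D$, and add the three arcs and a third triod drawn outside $D$. This is a plane graph with a $K_{3,3}$ minor, which is impossible.
\end{proof}

For $x\in L$ write $G:=G(A_x)$ and $T:=\tau_G$. Then $x\in G\subset L$ and $m(G)=0$. Let $X^1,X^2,\dots$ be independent copies of $X$ started at $x$, with exit times $T^1,T^2,\dots$ from $G$. The proof has three steps.

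\medskip\noindent\textbf{Step 1:} We choose $N$ so that for every $x\in L\setminus N$,
\begin{equation}\label{EQ2T}
\bigcup_{k\ge1}X^k[0,T^k)\quad\text{contains no triod, almost surely.}
\end{equation}

For each type $i$, choose a null Borel set $B_i$ such that $G(B_i)$ contains a triod of type $i$. If there is no such set, put $B_i=\emptyset$. The set
\[
N:=G\Big(\bigcup_iB_i\Big)=\bigcup_iG(B_i)
\]
is null and cannot be entered from its complement. By Lemma~\ref{LM25}, if $A$ is null then every triod in $G(A)$ meets $N$. For $x\in L\setminus N$, the set in \eqref{EQ2T} lies in $G(A_x)\setminus N$. This proves \eqref{EQ2T}.

We next construct $m_0$. Call a type $i$ \emph{attainable} if there is a point $x_i$ for which the following event has positive outer probability: the union of the ranges of a sequence of independent copies of $X$ started at $x_i$ contains a triod of type $i$. Put $m_0:=\sum_ic_iR(x_i,\cdot)$, where the sum is over attainable types and the $c_i>0$ are summable.

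Let $m\gg m_0$ be admissible and let $A$ be null. Then $x_i\notin G(A)$, so paths from $x_i$ a.s.\ avoid $G(A)$. By Lemma~\ref{LM25}, $G(A)$ contains no triod of an attainable type. Triods of the other types a.s.\ do not occur in \eqref{EQ2T}. Hence \eqref{EQ2T} holds for every $x\in L$, and we take $N=\emptyset$.

\medskip\noindent\textbf{Step 2:} Until time $T$, the process moves along a nonrandom curve.

Fix $x\in L\setminus N$. For rational $q>0$, let $Z^k_q:=X^k[0,q]$ if $q<T^k$, and $Z^k_q:=\{x\}$ otherwise. Every finite union of these sets is a continuous image of $[0,1]$. By \eqref{EQ2T}, it is a.s.\ a point, an arc or a Jordan curve.

Consider $W:=Z_q^1\cup\dots\cup Z_q^n$. A subcontinuum of $W$ containing $x$ is determined by how far it extends from $x$ in each of the two directions; if $W$ is a Jordan curve, cut it open at $x$. Hence $W$ is the union of two of the sets $Z_q^k$. So at most two of the $n$ sets fail to be covered by the others. By exchangeability,
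\begin{equation}\label{EQ2E}
\PP\big(Z_q^1\not\subset Z_q^2\cup\dots\cup Z_q^n\big)\le 2/n.
\end{equation}

Enumerate all the sets $Z^k_q$ in a fixed order, and let $K_n$ be the union of the first $n$. Let $(\tilde K_n)$ be an independent copy of the sequence $(K_n)$. By \eqref{EQ2E}, almost surely each member of either sequence is contained in some member of the other. By Fubini's theorem we can fix a value of $(K_n)$, consisting of subsets of $G$ without triods, for which this holds for almost every $(\tilde K_n)$. Put $\Gamma_x:=\bigcup_nK_n$.

If some $K_n$ is a Jordan curve, then all later ones coincide with it, and so does $\Gamma_x$. Otherwise the $K_n$ are increasing arcs or points. Extending their parametrizations successively gives a continuous bijection $\gamma$ from an interval $I$ onto $\Gamma_x$, under which each $K_n$ corresponds to a compact subinterval. In both cases $\gamma^{-1}$ is continuous on each $K_n$.

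Almost surely, $X[0,t]$ lies in some $K_n$ for every $t<T$. So $X$ moves along $\Gamma_x$ until $T$. Every point of $\Gamma_x$ lies a.s.\ in $\bigcup_n\tilde K_n$, so it is visited before $T$ with positive probability. In particular $\Gamma_x\subset G\setminus N$, and $\Gamma_x$ is null.

\medskip\noindent\textbf{Step 3:} We show that $T=\tau_L$ and identify the singular part.

On $\{T<\zeta\}$ we have $X_T=\lim_{t\uparrow T}X_t$, and $X_T\notin\Gamma_x$ by \eqref{EQ2G}. So $\gamma^{-1}(X_t)$ has no cluster point in $I$ as $t\uparrow T$. It follows that $I$ is an interval, and that $\gamma^{-1}(X_t)$ tends to an open end of $I$. By continuity it sweeps out a neighbourhood of this end, so $\gamma$ converges to $X_T$ there. Hence $X_T$ takes at most two values on $\{T<\zeta\}$. By the strong Markov property,
\begin{equation}\label{EQ2R}
R(x,\cdot)=R^G(x,\cdot)+\sum_bc_bR(b,\cdot),\qquad c_b:=\bE_x[e^{-T};T<\zeta,X_T=b],
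\end{equation}
where the sum has at most two nonzero terms.

Let $c_b>0$. Then $b\notin G$, which means $R(b,A_x)=0$. If $A$ is null, then $R(x,A\setminus A_x)=0$, and \eqref{EQ2R} gives $R(b,A\setminus A_x)=0$. So $R(b,\cdot)\ll m$, that is, $b\notin L$. Since $G\subset L$, this proves $T=\tau_L$ a.s.

The first term in \eqref{EQ2R} is therefore $R^L(x,\cdot)$. It is carried by the null set $\Gamma_x$, and the other terms are absolutely continuous. Theorem~\ref{THM21} is proved.\qed

\medskip
We record a consequence of the strong Markov property at the first visit to a point. If $y\in\Gamma_x$, then $\PP_y$-a.s.\ the process moves along $\Gamma_x$ until $\tau_L$, and
\begin{equation}\label{EQ2S}
\Gamma_y\subset\Gamma_x,\qquad R^L(y,\cdot)\ll R^L(x,\cdot).
\end{equation}
In particular $\Gamma_x$ is finely open.

\begin{proof}[Proof of Corollary~\ref{COR22}]
A reference measure charges every finely open curve, so the condition is necessary.

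Suppose that there is no reference measure. We choose points $x_\alpha$ by induction over the countable ordinals. Given $x_\beta$ for $\beta<\alpha$, put
\[
m_\alpha:=m_0+\sum_{\beta<\alpha}c_{\alpha\beta}R(x_\beta,\cdot)
\]
with positive summable weights. This measure is finite and admissible. Choose $x_\alpha$ with $R(x_\alpha,\cdot)\not\ll m_\alpha$. Theorem~\ref{THM21} gives a finely open curve $\Gamma^\alpha$ with $m_\alpha(\Gamma^\alpha)=0$, each point of which is visited from $x_\alpha$ with positive probability.

If $\beta<\alpha$ and $y\in\Gamma^\alpha\cap\Gamma^\beta$, then $R(y,\Gamma^\alpha)>0$, and hence $R(x_\beta,\Gamma^\alpha)>0$. This contradicts $m_\alpha(\Gamma^\alpha)=0$. So the uncountably many curves $\Gamma^\alpha$ are disjoint.
\end{proof}

\subsection{Proof of Theorem~\ref{THM23}}

Start with the set $N$ of Theorem~\ref{THM21}.

\medskip\noindent\textbf{Step 1:} The leaves.

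For $x\in L\setminus N$, we have $y\in\Gamma_x$ if and only if
\[
\PP_x\big(y\in X[0,q],\ X_q\in G(A_x)\big)>0\quad\text{for some rational }q>0.
\]
So $\{(x,y):x\in L\setminus N,\ y\in\Gamma_x\}$ is a Borel set. It carries the measure $m(dx)R^L(x,dy)$, which is symmetric \cite[Lemma~4.1.3]{FOT11}. Hence the Borel set
\[
L':=\{x\in L\setminus N:\ x\in\Gamma_z\text{ for }R^L(x,\cdot)\text{-a.e. }z\}
\]
has full measure in $L$.

Let $x\in L'$ and $y\in\Gamma_x$. The measure $R^L(y,\cdot)$ is nonzero. By \eqref{EQ2S}, almost every $z$ for this measure satisfies $z\in\Gamma_y$ and $x\in\Gamma_z$. For such $z$,
\[
\Gamma_x\subset\Gamma_z\subset\Gamma_y\subset\Gamma_x.
\]
Thus $\Gamma_y=\Gamma_x$ and $y\in L'$. So the curves $\Gamma_x$, $x\in L'$, partition $L'$, and the points of each of them communicate before $\tau_L$.

We claim that $L\setminus L'$ is exceptional. The finely open set $L$ is quasi-open \cite[Theorem~4.6.1]{FOT11}. Since the paths are continuous, $\{t:X_t\in L\}$ is $\PP_m$-a.s.\ open in $[0,\zeta)$. So if $s>0$ and $X_s\in L$, there is a rational $q<s$ such that the path stays in $L$ during $[q,s]$. Almost surely $X_q\in L'$, and then $X_s\in\Gamma_{X_q}\subset L'$. This proves the claim.

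Enlarge $N$ to a Borel properly exceptional set containing $L\setminus L'$ \cite[Theorem~4.1.1]{FOT11}. If $x\in L\setminus N$, then $\Gamma_x$ misses the new set $N$, since all its points are visited from $x$. This proves (1).

\medskip\noindent\textbf{Step 2:} The transition function.

First let $x\notin L\cup N$, and let $A$ be null. The function $P_{t/2}1_A$ is a quasi-continuous version of $0$ \cite[Theorem~4.2.3]{FOT11}. So it vanishes off an exceptional Borel set $B$. The probability $h$ of hitting $B$ at a positive time is excessive and vanishes $m$-a.e. The resolvent measures at $x$ are absolutely continuous, so
\[
h(x)=\lim_{\alpha\to\infty}\alpha\int_0^\infty e^{-\alpha s}P_sh(x)\,ds=0.
\]
Therefore $P_t(x,A)=\bE_x[P_{t/2}1_A(X_{t/2})]=0$. This is \eqref{EQ2P} at $x$.

Now let $x\in L\setminus N$. By the strong Markov property,
\[
P_t(x,\cdot)=P_t^L(x,\cdot)+\PP_x(\tau_L=t,X_t\in\cdot\,)+\bE_x[P_{t-\tau_L}(X_{\tau_L},\cdot);\tau_L<t\wedge\zeta].
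\]
The last term is absolutely continuous, because $X_{\tau_L}\notin L\cup N$ on $\{\tau_L<\zeta\}$.

The middle term vanishes. Indeed, it can be nonzero only if the leaf is parametrized by a nondegenerate interval. A regular diffusion on an interval has strictly positive transition densities with respect to its speed measure \cite[\S4.11]{IM74}, so $P^L_s(x,\cdot)\ll R^L(x,\cdot)$. Put $f_s(y):=\PP_y(\tau_L=s)$. Then $P^L_uf_s(x)=f_{s+u}(x)$, and this is zero for all but countably many $u$. Thus $R^Lf_s(x)=0$, and so $f_{2s}(x)=P_s^Lf_s(x)=0$ for all $s>0$. This proves (2).

\medskip\noindent\textbf{Step 3:} The irreducible components.

By Theorem~\ref{THM21}, $L_\infty=\{x\notin N:R(x,\cdot)\perp m\}$. This set is absorbing, and hence invariant by symmetry.

Suppose that the $\sigma$-field of invariant subsets of $E\setminus L_\infty$ is not purely atomic. Let $m'$ be a finite measure equivalent to $m$. Then there is an invariant set $A\subset E\setminus L_\infty$ of positive measure which, for every $n$, splits into finitely many invariant pieces of $m'$-measure less than $1/n$. For a.e.\ $x\in A$ and every $n$, the measure $R(x,\cdot)$ is carried by the piece containing $x$. So it is singular, which contradicts $x\notin L_\infty$. The atoms are the sets required in (3).\qed

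\section{When a heat kernel exists}\label{SEC3}

We keep the setting of Theorem~\ref{THM23}. We say that $(\EE,\FF)$ \emph{has a heat kernel} if $P_t(x,\cdot)\ll m$ for all $t>0$ and all $x$ outside a properly exceptional set. For a finely open Borel set $G$, the Dirichlet form of the process killed at $\tau_G$ is the part form $(\EE,\FF_G)$ on $L^2(G,m)$, and $\FF_G\subset\FF$ \cite[Theorem~4.4.2]{FOT11}.

\begin{theorem}\label{THM31}
Let $(\EE,\FF)$ be a regular and local Dirichlet form on a locally compact subset of $\Sigma$. The following are equivalent.
\begin{itemize}
\item[(a)] $(\EE,\FF)$ has a heat kernel.
\item[(b)] Every $\EE_1$-bounded sequence in $\FF$ has an $m$-a.e.\ convergent subsequence.
\item[(c)] For every finely open Borel set $G$, the $\sigma$-field of invariant sets of $(\EE,\FF_G)$ is purely atomic. In other words, $(\EE,\FF_G)$ is a countable direct sum of irreducible forms.
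\item[(d)] $m(L)=0$.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). After passing to a subsequence and subtracting its weak limit, we may assume that $u_n\to0$ weakly in $\FF$. Fix a finite measure $\mu\le m$ equivalent to $m$. It suffices to show that $u_n\to0$ in $\mu$-measure. Since $\|u_n-P_tu_n\|_2^2\le t\,\EE(u_n,u_n)$, it is enough to show this for $P_tu_n$ with $t$ fixed.

Split $p_t$ at the level $M$. For q.e.\ $x$, the function $p_t1_{\{p_t\le M\}}(x,\cdot)$ lies in $L^2(E,m)$, so its integral against $u_n$ tends to $0$. By the Cauchy--Schwarz inequality, the rest of $P_tu_n$ has $L^1(\mu)$-norm at most
\[
\|u_n\|_2\Big(\iint p_t1_{\{p_t>M\}}\,\mu(dx)\,m(dy)\Big)^{1/2}.
\]
This tends to $0$ as $M\to\infty$, uniformly in $n$.

(b)$\Rightarrow$(c). Suppose that an invariant set $G'\subset G$ of positive measure contains no atom. Choose a nonzero $u\in\FF_G$ vanishing off $G'$. The finite measure $u^2m$ is atomless on the invariant $\sigma$-field. So there are invariant functions $r_n$ with values $\pm1$ that are orthogonal in $L^2(u^2m)$. By \cite[Theorem~1.6.1]{FOT11}, the functions $r_nu$ lie in $\FF_G$ and all have the same $\EE_1$-norm. They are orthogonal in $L^2(E,m)$ and $|r_nu|=|u|$. By dominated convergence, no subsequence converges a.e.

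(c)$\Rightarrow$(d). Suppose that $m(L)>0$. The union of the one-point leaves is a finely open Borel set. All its Borel subsets are invariant, and $m$ has no atoms on it. By (c) it is null.

If $x$ lies on any other leaf, and $V$ is a neighbourhood of $x$ omitting a point of that leaf, then $\PP_x(\tau_V<\tau_L)>0$. Using a countable base, we find an open set $V\subset E$ such that
\[
A:=\{x\in G:\PP_x(\tau_V<\tau_L)>0\},\qquad G:=(L\cap V)\setminus N,
\]
has positive measure.

Let $x\in A$, and let $\gamma$ parametrize its leaf. On $\{\tau_V<\tau_L\}$, the point $\gamma^{-1}(X_{\tau_V})$ is an endpoint of the component of $\gamma^{-1}(V)$ containing $\gamma^{-1}(x)$. Hence the support $S(x)$ of the measure $\PP_x(\tau_V<\tau_L,X_{\tau_V}\in\cdot\,)$ consists of one or two points of $\Gamma_x$.

For open $B\subset E$, the function $h_B(x):=\PP_x(\tau_V<\tau_L,X_{\tau_V}\in B)$ satisfies $P_t^Gh_B\le h_B$ on $G$. Its zero set is absorbing for the killed process, and so it is invariant for $(\EE,\FF_G)$. In particular $A=\{h_E>0\}$ is invariant, and by (c) it contains an atom $A'$.

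For each $B$ in a countable base, the indicator of $\{h_B>0\}$ is a.e.\ constant on $A'$. So $S(x)$ is a.e.\ constant on $A'$. Since $S(x)\subset\Gamma_x$ and the leaves are disjoint, $A'$ lies in a single leaf up to a null set. But leaves are null, which is a contradiction.

(d)$\Rightarrow$(a). Since $L$ is finely open, $L\subset G(L)$. The set $G(L)$ is null and cannot be entered from its complement. Now use \eqref{EQ2P} off $N\cup G(L)$.
\end{proof}

\begin{corollary}\label{COR32}
Let $(\EE,\FF)$ be as in Theorem~\ref{THM31}. It has a heat kernel in each of the following cases.
\begin{itemize}
\item[(1)] Its resolvent is compact.
\item[(2)] $\FF\subset\FF'$ for some regular Dirichlet form $(\EE',\FF')$ on $L^2(E,m)$ which has a heat kernel.
\end{itemize}
\end{corollary}

\begin{proof}
In case (1), condition (b) is immediate. In case (2), the inclusion is bounded by the closed graph theorem. The proof of (a)$\Rightarrow$(b) used neither locality nor the dimension, so $\FF'$ satisfies (b), and hence so does $\FF$.
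\end{proof}

\section{Universal estimates}\label{SEC4}

\subsection{Main result}

In this section $(\EE,\FF)$ is as in Theorem~\ref{THM23}, with $m(E)=1$, $1\in\FF$ and $\EE(1,1)=0$. Under $\PP_m$ the process is then conservative, stationary and reversible. For $k\ge1$ let
\[
\lambda_k:=\sup_{\dim V\le k}\ \inf\{\EE(u,u):u\in\FF,\ u\perp V,\ \|u\|_2=1\},
\]
where $V$ runs over subspaces of $L^2(E,m)$. Thus $\lambda_1$ is the spectral gap, and the spectral projection of $[0,\lambda_k)$ has rank at most $k$.

We choose a symmetric Borel version of $p_t$ which equals $\infty$ on an $m\otimes m$-null set carrying the singular part of $m(dx)P_t(x,dy)$. The total variation norm is $\|\nu\|_{\rm TV}:=\sup_A|\nu(A)|$. Constants $C,C_1,C_2$ depend only on $\Sigma$.

\begin{theorem}\label{THM41}
For all $t,M>0$ and $k\ge1$,
\begin{gather}
\PP_m\big(p_t(X_0,X_t)>M\big)\le e^{-\lambda_kt}+C(k/M)^{1/6},\label{EQ4A}\\
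\int_E\|P_t(x,\cdot)-m\|_{\rm TV}\,m(dx)\le C\exp\big(-\lambda_1t+9\sqrt{\lambda_1t}\,\big).\label{EQ4B}
\end{gather}
\end{theorem}

\begin{remark}
The rate $\lambda_1$ in \eqref{EQ4B} cannot be improved for any diffusion. Indeed, for bounded $f$ with mean zero, $(f,P_tf)$ is at most $2\|f\|_\infty^2$ times the left side of \eqref{EQ4B}.

Letting $M\to\infty$ and then $k\to\infty$ in \eqref{EQ4A} gives $\PP_m(\tau_L>t)\le e^{-\lambda_\infty t}$, where $\lambda_\infty$ is the bottom of the essential spectrum. This is a quantitative form of Corollary~\ref{COR32}~(1).
\end{remark}

\subsection{Separation of paths}

The role of Moore's theorem is now played by the following result.

\begin{theorem}[\cite{L17,DRSW26}]\label{THM43}
For every $h$ there is a constant $c_h$ with the following property. Let $\mathcal G$ be the intersection graph of a family of $n\ge2$ connected vertex sets, not necessarily distinct, in a finite graph with no $K_h$ minor. If $\mathcal G$ has $\ell$ edges, then one can delete at most $c_h\sqrt\ell$ of its vertices so that every remaining component has at most $2n/3$ vertices.
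\end{theorem}

Let $r\ge1$, and apply this repeatedly to all components with more than $r$ vertices. The components that get split and have size in $((3/2)^ir,(3/2)^{i+1}r]$ are disjoint, so there are at most $(2/3)^in/r$ of them. Use the Cauchy--Schwarz inequality for each $i\ge0$ and sum over $i$. We find that
\begin{equation}\label{EQ4D}
\text{deleting at most }c_h'\sqrt{\ell n/r}\text{ vertices leaves components of size at most }r,
\end{equation}
where $c_h'$ depends only on $h$.

\begin{lemma}\label{LM44}
Let $\nu$ be a measure of mass at most $1$ on the continua $K\subset E$, and let $\epsilon,v>0$. Assume that $\nu\otimes\nu(K\cap K'\ne\emptyset)\le\epsilon$. Then there are finitely many disjoint Borel sets $B_j\subset E$ with $m(B_j)\le v$ such that
\[
\nu(K\text{ is contained in no }B_j)\le C(\epsilon/v)^{1/3}.
\]
\end{lemma}

\begin{proof}
Triangulate $\Sigma$, and let $\hat K$ be the set of closed triangles meeting $K$. This is a connected vertex set of the dual graph. The dual graph embeds in $\Sigma$, so it has no $K_h$ minor, with $h$ depending only on $\Sigma$. Disjoint compact sets are at positive distance. So for a fine enough triangulation, $\nu\otimes\nu(\hat K\cap\hat K'\neq\emptyset)\le2\epsilon$.

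For large $n$, take $\lfloor n\,\nu(\hat K=\sigma)\rfloor$ copies of each set $\sigma$ of triangles, and form their intersection graph. It has at most $n$ vertices and at most $\epsilon n^2$ edges. Each vertex represents a portion of $\nu$ of mass $1/n$, and the mass left over is $O(1/n)$. Let $w>0$. By \eqref{EQ4D}, deleting at most $Cn\sqrt{\epsilon/w}$ vertices leaves components of size at most $wn$.

Different components use disjoint sets of triangles. Let $B_j$ be the set of points $z\in E$ such that all triangles containing $z$ are used by the $j$-th component. These Borel sets are disjoint, and $K\subset B_j$ whenever a copy of $\hat K$ belongs to that component.

Discard the indices with $m(B_j)>v$. There are at most $1/v$ of them, and each represents mass at most $w$. The total mass lost is at most
\[
C\sqrt{\epsilon/w}+w/v+O(1/n).
\]
Take $w=v(\epsilon/v)^{1/3}$ and $n$ large.
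\end{proof}

The next proposition says that a thin set of transitions can almost be confined to small disjoint cells. It involves no spectral information.

\begin{proposition}\label{PRO45}
Let $t,\delta,v>0$. Let $H\subset E\times E$ be a symmetric Borel set whose sections satisfy $m(H_x)\le\delta$ for a.e.\ $x$. Then there are finitely many disjoint Borel sets $B_j$ with $m(B_j)\le v$ such that
\[
\PP_m\Big((X_0,X_t)\in H\setminus\bigcup_jB_j\times B_j\Big)\le C_1(\delta/v)^{1/5}.
\]
\end{proposition}

\begin{proof}
Replacing $\EE$ by $t\EE$, we may take $t=1$. For a Borel set $K$ put
\[
d(K):=\PP_m(X[0,1]\cap K\neq\emptyset).
\]
This is monotone and subadditive in $K$, and it is a Borel function of compact $K$. Fix $\theta>0$. We first show that, if $m(H_x)\le\delta$, then
\begin{equation}\label{EQ4H}
\PP_x\big(X_1\in H_x,\ d(X[0,\tfrac12])>C_2\delta/\theta^2\big)\le\theta.
\end{equation}

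Choose an open set $O\supset H_x$ in $E$ with $m(O)\le2\delta$. Put $f:=1_O$ and
\[
U:=\{y:P_sf(y)>\theta\text{ for some }s\in(\tfrac13,2)\}.
\]
By continuity of paths, $s\mapsto P_sf(y)$ is lower semicontinuous. So only rational $s$ are needed in the definition, and $U$ is Borel.

Let $S$ be a stopping time such that $S<2/3$ and $X_S\in E\setminus U$ on $\{S<\infty\}$. The strong Markov property gives $\PP_x(S<\infty,X_1\in O)\le\theta$. By the optional section theorem,
\[
\PP_x\big(X_1\in O,\ X[0,\tfrac12]\not\subset U\big)\le\theta.
\]
To obtain \eqref{EQ4H}, it remains to show that $d(U)\le C_2\delta/\theta^2$.

Let $\mathcal A$ be the generator, and define
\[
F:=|P_{1/3}f|+\int_{1/3}^2|\mathcal AP_sf|\,ds.
\]
Taking absolute values does not increase the $\EE_1$-norm. So the spectral theorem gives $F\in\FF$ and $\EE_1(F,F)\le C\|f\|_2^2\le2C\delta$. For each rational $s\in(\frac13,2)$ we have $P_sf\le F$ a.e. The same inequality holds q.e.\ for the quasi-continuous version of $F$. This version is therefore at least $\theta$ q.e.\ on $U$, and $\operatorname{Cap}(U)\le2C\delta/\theta^2$.

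Let $\sigma_U$ be the hitting time of $U$. The equilibrium potential of $U$ is $e_U(y)=\bE_y[e^{-\sigma_U}]$ \cite[Theorems~2.1.5 and~4.2.5]{FOT11}. Since $1-e_U=0$ q.e.\ on $U$,
\[
\operatorname{Cap}(U)=\EE_1(e_U,e_U)=\EE_1(e_U,1)=\int e_U\,dm\ge e^{-1}d(U).
\]
This proves \eqref{EQ4H}.

Integrate \eqref{EQ4H} over $x$. By time reversal and the symmetry of $H$, the same bound holds for the second half of the path. With $\epsilon:=2C_2\delta/\theta^2$ we get
\[
\PP_m\big((X_0,X_1)\in H,\ d(X[0,1])>\epsilon\big)\le2\theta.
\]
Let $\nu$ be the law of $K=X[0,1]$ under $\PP_m$, restricted to $\{d(K)\le\epsilon\}$. It satisfies the hypothesis of Lemma~\ref{LM44}. With the sets $B_j$ of that lemma, the probability in the proposition is at most
\[
2\theta+C\big(\delta/(\theta^2v)\big)^{1/3}.
\]
Take $\theta=(\delta/v)^{1/5}$.
\end{proof}

\subsection{Proof of Theorem~\ref{THM41}}

The set $H=\{p_t>M\}$ is symmetric, and almost all its sections have measure at most $1/M$. So Proposition~\ref{PRO45} applies with $\delta=1/M$.

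\medskip\noindent\textbf{Step 1:} Proof of \eqref{EQ4A}.

Let $(\phi_i)$ be an orthonormal basis of the spectral subspace of $[0,\lambda_k)$. It has at most $k$ elements. Since $(1_{B_j},\phi_i)^2\le v\int_{B_j}\phi_i^2\,dm$,
\[
\sum_j(1_{B_j},P_t1_{B_j})\le e^{-\lambda_kt}\sum_jm(B_j)+\sum_{i,j}(1_{B_j},\phi_i)^2\le e^{-\lambda_kt}+kv.
\]
The left side of \eqref{EQ4A} is thus at most $e^{-\lambda_kt}+kv+C_1(Mv)^{-1/5}$. Choose $v$ so that $kv=(k/M)^{1/6}$.

\medskip\noindent\textbf{Step 2:} An operator bound for the large part of the kernel.

We may assume that $0<\lambda_1<\infty$ and $C_1\ge1$. Fix $s>0$, and put
\[
a:=\lambda_1s,\qquad v:=e^{-a},\qquad M:=C_1^5e^{16a}.
\]
Write $P:=P_s=Q+S$, where $Q(x,dy):=1_{\{p_s>M\}}(x,y)P_s(x,dy)$. We claim that
\begin{equation}\label{EQ4Q}
\|Q\|_{L^2\to L^2}\le7e^{-a}.
\end{equation}

The kernel $Q$ is symmetric and nonnegative. So it suffices to bound $(f,Qf)$ for $f\ge0$ with $\|f\|_2=1$. Write $f=f_1+f_2$ with $f_1:=f1_{\{f\le e^a\}}$. Then $\int f_2\,dm\le e^{-a}$, and the spectral gap gives
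\[
\|Qf_2\|_2\le\|Pf_2\|_2\le2e^{-a}.
\]
By Proposition~\ref{PRO45}, the measure $m(dx)Q(x,dy)$ has mass at most $e^{-3a}$ outside $\bigcup_jB_j\times B_j$. For $g\in L^2$ vanishing off $B_j$, the spectral gap gives $(g,Pg)\le(v+e^{-a})\|g\|_2^2$. Hence
\[
(f_1,Qf_1)\le e^{2a}e^{-3a}+\sum_j(f1_{B_j},P(f1_{B_j}))\le3e^{-a}.
\]
Finally, $(f,Qf)=(f_1,Qf_1)+(f_1+f,Qf_2)\le3e^{-a}+4e^{-a}$. This proves \eqref{EQ4Q}.

\medskip\noindent\textbf{Step 3:} Proof of \eqref{EQ4B}.

For a.e.\ $y$, the subprobability measure $S(y,\cdot)$ has a density bounded by $M$. The $L^2$-norm of this density is at most $\sqrt M$. Therefore
\[
\|SP^i(y,\cdot)-S1(y)\,m\|_{\rm TV}\le\sqrt M\,e^{-ai},\qquad i\ge0.
\]
Use the identity
\[
P^n=Q^n+\sum_{j=0}^{n-1}Q^jSP^{n-1-j},
\]
and subtract from each term its total mass times $m$. By \eqref{EQ4Q}, $\int Q^j1\,dm\le(7e^{-a})^j$. It follows that
\begin{align*}
\int\|P_{ns}(x,\cdot)-m\|_{\rm TV}\,m(dx)
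&\le(7e^{-a})^n+\sqrt M\sum_{j=0}^{n-1}(7e^{-a})^je^{-a(n-1-j)}\\
&\le C\,7^ne^{9a}e^{-an}.
\end{align*}
Given $t$, take $n:=\lceil2\sqrt{\lambda_1t}\,\rceil$ and $s:=t/n$. Then $an=\lambda_1t$, $a\le\frac12\sqrt{\lambda_1t}$ and $7^n\le7e^{4\sqrt{\lambda_1t}}$. This gives \eqref{EQ4B}.\qed

\section{Examples}\label{SEC5}

The first two examples show that irreducibility does not remove the second term in \eqref{EQ2P}.

\begin{example}
Let $E=[-1,1]\times[0,1]$ with normalized Lebesgue measure $m$. Take the closure of
\[
\EE(u,u)=\frac12\int_E\big(|\partial_1u|^2+1_{\{x_1<0\}}|\partial_2u|^2\big)\,dm,\qquad u\in C^\infty(E).
\]
This form is irreducible. On the right half of $E$ the process is a horizontal Brownian motion, so almost every horizontal segment there lies in a leaf. Thus $m(L)>0$ and there is no heat kernel, although $L_\infty$ is null. In particular, the exponential term in \eqref{EQ4A} cannot be dropped.
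\end{example}

\begin{example}
Run Brownian motion along the lines of a fixed irrational slope in the torus $\mathbb R^2/\mathbb Z^2$. Its law is equivariant under $x\mapsto-x$, and the quotient of the torus by this map is a sphere. We obtain an irreducible, regular and strongly local Dirichlet form on the sphere. Here $L_\infty$ has full measure, the leaves are dense, and the transition function is purely singular.
\end{example}

The next example applies the non-symmetric theorem to the line.

\begin{example}
Let $Y$ be a time-inhomogeneous process on $\mathbb R$, with transition function $P_{s,t}$, such that $(t,Y_t)$ is a diffusion on the plane. Suppose that this diffusion moves along a curve. Its first coordinate is strictly increasing, so it moves in one direction. By Blumenthal's zero-one law this direction is not random, so $Y$ initially follows a deterministic path.

Assume that this happens from no starting point. Then Theorem~\ref{THM21} gives a single finite measure $\mu$ on $\mathbb R^2$ such that $1_{\{t>s\}}\,dt\,P_{s,t}(x,dy)\ll\mu$ for all $(s,x)$.
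\end{example}

Finally, the restriction to dimension two is essential.

\begin{example}
(1) Brownian motion in the horizontal planes of $\mathbb R^3$ has no reference measure and no finely open curve. So the results of \S\ref{SEC2} fail in $\mathbb R^3$.

(2) Take a sequence of $3$-regular expander graphs, regard them as metric graphs with edges of unit length, and embed them in $\mathbb R^3$. The Brownian motions on these compact sets have spectral gaps bounded away from $0$. At any fixed time, their total variation distances to equilibrium tend to $1$ along the sequence. So \eqref{EQ4B} fails in $\mathbb R^3$.

(3) On the infinite-dimensional torus $(\mathbb R/2\pi\mathbb Z)^{\mathbb N}$, take the generator $\sum_ka_k\partial_k^2$ with $0<a_k\to\infty$ and $a_k=o(\log k)$. Its resolvent is compact. But $\sum_ke^{-2a_kt}=\infty$ for all $t>0$, so the transition function is singular by Kakutani's theorem; see \cite{B76}. Thus (b) does not imply (a) in Theorem~\ref{THM31} for general symmetric diffusions.
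\end{example}

\begin{thebibliography}{99}

\bibitem{BHP17} R. Basu, J. Hermon and Y. Peres, \emph{Characterization of cutoff for reversible Markov chains}, Ann. Probab. \textbf{45} (2017), 1448--1487.

\bibitem{BCG12} I. Benjamini, N. Curien and A. Georgakopoulos, \emph{The Liouville and the intersection properties are equivalent for planar graphs}, Electron. Commun. Probab. \textbf{17} (2012); arXiv:1203.4002.

\bibitem{B76} C. Berg, \emph{Potential theory on the infinite dimensional torus}, Invent. Math. \textbf{32} (1976), 49--100.

\bibitem{BG68} R. M. Blumenthal and R. K. Getoor, \emph{Markov Processes and Potential Theory}, Academic Press, 1968.

\bibitem{DRSW26} J. Davies, P. Rz\k{a}\.zewski, J. Spalding-Jamieson and B. Walczak, \emph{Revisiting separators in string graphs, region intersection graphs, and induced-minor-free graphs}, arXiv:2610.23792.

\bibitem{DS23} L. Dello Schiavo, \emph{Ergodic decomposition of Dirichlet forms via direct integrals and applications}, Potential Anal. \textbf{58} (2023), 573--615.

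\bibitem{EM25} S. Eriksson-Bique and M. Murugan, \emph{On the energy image density conjecture of Bouleau and Hirsch}, arXiv:2510.13659.

\bibitem{FHY10} X. Fang, P. He and J. Ying, \emph{Dirichlet forms associated with linear diffusions}, Chin. Ann. Math. Ser. B \textbf{31} (2010), 507--518.

\bibitem{F10} M. Fukushima, \emph{From one dimensional diffusions to symmetric Markov processes}, Stochastic Process. Appl. \textbf{120} (2010), 590--604.

\bibitem{FOT11} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.

\bibitem{IM74} K. It\^o and H. P. McKean, Jr., \emph{Diffusion Processes and Their Sample Paths}, Springer, 1974.

\bibitem{K21} K. Kuwae, \emph{Irreducible decomposition for Markov processes}, Stochastic Process. Appl. \textbf{140} (2021), 339--356.

\bibitem{L17} J. R. Lee, \emph{Separators in region intersection graphs}, ITCS 2017; arXiv:1608.01612.

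\bibitem{LY19} L. Li and J. Ying, \emph{On symmetric one-dimensional diffusions}, arXiv preprint, 2017; published as \emph{On symmetric linear diffusions}, Trans. Amer. Math. Soc. \textbf{371} (2019), 5841--5874.

\bibitem{M28} R. L. Moore, \emph{Concerning triods in the plane and the junction points of plane continua}, Proc. Nat. Acad. Sci. U.S.A. \textbf{14} (1928), 85--88.

\bibitem{N92} S. B. Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, 1992.

\bibitem{PSSS17} Y. Peres, T. Sauerwald, P. Sousi and A. Stauffer, \emph{Intersection and mixing times for reversible chains}, Electron. J. Probab. \textbf{22} (2017); arXiv:1412.8458.

\bibitem{T19} M. Takeda, \emph{Compactness of symmetric Markov semigroups and boundedness of eigenfunctions}, Trans. Amer. Math. Soc. \textbf{372} (2019), 3905--3920.

\end{thebibliography}

\end{document}
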